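\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.35in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\out}{\mathrm{Out}(F_r)}
\newcommand{\cv}{\mathrm{CV}}
\newcommand{\cvb}{\overline{\mathrm{CV}}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{Supp}
\newcommand{\sm}{\langle \supp(\mu)\rangle_+}

\begin{document}

\title[Random trees are trivalent: a short proof]{A short proof that random trees in the boundary of Outer space are trivalent and nongeometric}
\author{Claude}
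\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kapovich, Maher, Pfaff and Taylor that the limit of a suitable random walk on $\out$ is almost surely a trivalent, nongeometric tree. When the walk can reach every element of a finite index subgroup, the proof also shows that this tree has just one orbit of branch-points.
\end{abstract}

\maketitle

\section{Introduction}

The group $\out$ acts on Culler--Vogtmann's Outer space $\cv$ and on its boundary $\partial\cv$, which consists of homothety classes $[T]$ of actions of the free group $F_r$ on $\R$-trees. Such a tree is \emph{trivalent} if removing a point never leaves more than three components. It is \emph{geometric} if it is dual to a measured foliation of a finite $2$-complex with fundamental group $F_r$.

A finitely supported nonelementary probability measure $\mu$ on $\out$ defines a random walk whose orbit in $\cv$ almost surely converges to a point of $\partial\cv$. The law $\nu$ of the limit is the \emph{hitting measure}. In answer to a question of Bestvina, Kapovich, Maher, Pfaff and Taylor proved the following theorem, in which $\sm$ is the semigroup generated by the support of $\mu$.

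\begin{theorem}[{\cite[Theorem 1.1]{KMPT}}]\label{th:main}
Fix $r\ge3$ and a finitely supported nonelementary probability measure $\mu$ on $\out$. If there is a principal fully irreducible $\varphi\in\out$ with $\varphi^{-1}\in\sm$, then $\nu$-almost every tree in $\partial\cv$ is trivalent and nongeometric.
\end{theorem}

Our proof compares a random tree $T$ directly with the attracting tree $T_+$ of $\varphi$. Write $\val$ for the largest valency in a tree and $\ind$ for its geometric index. Assuming only that $T_+$ is free, we show in Theorem~\ref{th:general} that almost surely $T$ is free and
\[
\val(T)\le\val(T_+),\qquad \ind(T)\le\ind(T_+).
\]
For principal $\varphi$ the right-hand sides are $3$ and $2r-3$, while geometric trees have index $2r-2$. So Theorem~\ref{th:main} follows. A different choice of $\varphi$ shows that if $\sm$ contains a finite index subgroup, then $T$ has exactly one orbit of branch-points (Corollary~\ref{cor:one}).

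The idea is as follows. A branch-point can be specified by finitely many elements of $F_r$ whose attracting ends lie in different directions at that point. Hence there are only countably many branching events to consider. If one of them has positive measure, then by martingale convergence it has $\out$-translates of measure close to $1$. These come arbitrarily close to \emph{every} point of $\supp(\nu)$, and $\supp(\nu)$ contains infinitely many translates of $[T_+]$. Bounded backtracking shows that, for all but finitely many of these translates, the branching survives in the limit.

\subsection*{Connections to previous work}
The only earlier proof of Theorem~\ref{th:main} that we know is the original one. It constructs a folding ray to $T$, shows that the ray repeatedly fellow travels translates of the axis of $\varphi$ in the free factor graph, and lifts this to $\cv$ by a bounded geodesic image theorem. It then uses the lone axis property and the absence of periodic Nielsen paths to show that every path eventually becomes legal. None of these steps appears here, and we use no result of \cite{KMPT} or of its companion \cite{KMPT2}. The latter concerns the attracting trees of the positions of the walk, which we do not treat. What we keep from these papers, and from the work of Gadre and Maher \cite{GM} on surfaces, is the idea that one element of the semigroup controls the singularities of a typical limit.

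Besides elementary facts about $\R$-trees, the proof quotes five results, all stated in Section~\ref{sec:background}. Two are needed to interpret the theorem, here as in \cite{KMPT}: the theorem producing $\nu$, and the index characterization of geometric trees. The other three are bounded backtracking \cite{GJLL}, north--south dynamics \cite{LL}, and a length inequality of Kapovich and Lustig \cite{KL}. These three involve neither random walks nor branch-points.

Several devices are borrowed. Lemma~\ref{lem:sat} is the \emph{strong approximate transitivity} of boundaries studied by Jaworski \cite{Jaw}. Infinite words that stay bounded in a tree come from \cite{LL}; see also \cite{CHL}. A similar Borel description of directions by group elements is used in \cite{BGH}. Almost sure freeness, which we recover along the way, is due to Horbez \cite{Hor}.

\subsection*{Outline of paper}
Section~\ref{sec:background} collects background. Sections~\ref{sec:stars} and~\ref{sec:marking} are deterministic. The first shows that branching passes to a limit of trees when it is witnessed by a fixed finite set of group elements, and the second supplies such witnesses. Section~\ref{sec:random} brings in the hitting measure and contains the central argument, Proposition~\ref{prop:key}. The theorem is deduced in Section~\ref{sec:main}.

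\section{Background}\label{sec:background}

Throughout, $r\ge 3$ and $\B$ is a fixed basis of $F_r$. We identify $F_r$ with the vertex set of its Cayley tree, and $\partial F_r$ with the compact space of infinite reduced words. For $a\ne1$ put $a^\infty=\lim_{N\to\infty}a^N\in\partial F_r$.

\subsection{Outer space}
In an $\R$-tree, the distance from a point to a segment is
\begin{equation}\label{eq:segment}
d(z,[x,y])=\tfrac12\bigl(d(z,x)+d(z,y)-d(x,y)\bigr).
\end{equation}
The \emph{median} of $x_1,x_2,x_3$ is the common point $c$ of the three segments $[x_i,x_j]$. For every $z$ it satisfies
\begin{equation}\label{eq:median}
d(z,c)=\max_{i<j}d(z,[x_i,x_j]).
\end{equation}

By an \emph{$F_r$-tree} we mean an $\R$-tree with a nontrivial minimal isometric action of $F_r$ that is \emph{very small}: arc stabilizers are trivial or maximal cyclic, and tripod stabilizers are trivial. Such a tree is the union of the axes of its hyperbolic elements, and some two axes are disjoint. See \cite{CM,Pau} for these and other basic facts. The translation length of $g$ in $T$ is written $\|g\|_T$.

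The homothety classes of $F_r$-trees, with the topology of projective convergence of translation lengths, form the compact metrizable space $\cvb=\cv\cup\partial\cv$. The group $\out$ acts on it on the left by homeomorphisms. If $\Psi\in\mathrm{Aut}(F_r)$ represents $\psi$, then $\psi T$ is the metric space $T$ with $g$ acting as $\Psi^{-1}(g)$.

Call a pointed $F_r$-tree $(T,p)$ \emph{normalized} if $\sum_{s\in\B}d(p,sp)=1$.

\begin{theorem}[Bounded backtracking {\cite{GJLL}}; see {\cite[Section 3]{CHL}}]\label{th:bbt}
Let $(T,p)$ be normalized. If $x,y,z\in F_r$ and $y$ lies on the geodesic from $x$ to $z$ in the Cayley tree, then $d(yp,[xp,zp])\le1$.
\end{theorem}

We write $(T_n,p_n)\to(S,p)$ if $d(xp_n,yp_n)\to d(xp,yp)$ for all $x,y\in F_r$. The next lemma is classical (compare \cite{CM,Pau}); we include its short proof.

\begin{lemma}\label{lem:base}
Each point of $\cvb$ has an open neighborhood $U$ whose points have normalized representatives $(T,p_T)$ such that $d(xp_T,yp_T)$ is continuous on $U$ for all $x,y\in F_r$.
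\end{lemma}

\begin{proof}
Let $C_u$ be the axis or the fixed set of $u$. The standard formula
\[
2d(C_u,C_v)=\max\{0,\|uv\|_T-\|u\|_T-\|v\|_T\}
\]
shows that $d(C_u,C_v)$ depends continuously on the length function. Choose $u_1,u_2$ with disjoint axes in the given tree, and let $U$ be the open set where $d(C_{u_1},C_{u_2})>0$. Scale each tree in $U$ so that the bridge from $C_{u_1}$ to $C_{u_2}$ has length $1$, and let $p_T$ be its midpoint. The two sets lie in different components of $T\setminus\{p_T\}$, at distance $1/2$ from $p_T$. Hence
\[
d(p_T,gp_T)=\max_{i,j}d(C_{u_i},gC_{u_j})-1 .
\]
This is continuous on $U$, since $gC_u=C_{gug^{-1}}$. Now divide the metric by the positive continuous function $\sum_{s\in\B}d(p_T,sp_T)$.
\end{proof}

\subsection{Valency and the geometric index}
The components of $T\setminus\{c\}$ are the \emph{directions} at $c$, and their number is the \emph{valency} $\val_T(c)$. Points of valency at least $3$ are \emph{branch-points}. We put $\val(T)=\sup_c\val_T(c)$. If the action is free, the \emph{geometric index} is
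\[
\ind(T)=\sum_c\bigl(\val_T(c)-2\bigr),
\]
with one term for each $F_r$-orbit of branch-points. Both $\val$ and $\ind$ are invariant under scaling and under $\out$.

\begin{theorem}[Gaboriau--Levitt \cite{GL}]\label{th:gl}
A free $F_r$-tree $T$ has $\ind(T)\le 2r-2$, with equality exactly when $T$ is geometric.
\end{theorem}

\begin{lemma}\label{lem:free}
An $F_r$-tree in which every point has finite valency is free.
\end{lemma}

\begin{proof}
Suppose $g\ne1$ has a fixed point. Its fixed set is a closed subtree containing no tripod, so it misses some point $x$. Let $q$ be the fixed point nearest to $x$. Some power $g^N$, $N\geq 1$, preserves every direction at $q$, and therefore fixes the nondegenerate arc $[q,x]\cap[q,g^Nx]$ pointwise. The stabilizer of this arc is maximal cyclic, so it contains $g$. This contradicts the choice of $q$.
\end{proof}

\subsection{Attracting trees}
An element $\varphi\in\out$ is \emph{fully irreducible} if no conjugacy class of nontrivial proper free factors is periodic under it. It is \emph{atoroidal} if no conjugacy class of nontrivial elements is periodic under it. A fully irreducible $\varphi$ has an \emph{attracting tree} $T_+$, which satisfies $\|\varphi(g)\|_{T_+}=\lambda\|g\|_{T_+}$ for some $\lambda>1$ and all $g$. In particular, if $T_+$ is free then $\varphi$ is atoroidal. The attracting tree of $\psi\varphi\psi^{-1}$ is $\psi T_+$, and that of $\varphi^{-1}$ is denoted $T_-$.

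\begin{theorem}[Levitt--Lustig \cite{LL}]\label{th:ns}
If $\varphi$ is fully irreducible, then $\varphi^{-n}[T]\to[T_+]$ as $n\to\infty$ for every $[T]\in\cvb\setminus\{[T_-]\}$.
\end{theorem}

The inverse appears because we use the left action.

\begin{theorem}[Kapovich--Lustig {\cite[Theorems 1.3 and 1.4]{KL}}]\label{th:kl}
Let $S$ be the attracting tree of an atoroidal fully irreducible element, and let $S'$ be an $F_r$-tree with $[S']\ne[S]$. Then there is $\kappa>0$ such that every cyclically reduced word $g$, of length $|g|$, satisfies $\|g\|_S+\|g\|_{S'}\ge\kappa|g|$.
\end{theorem}

In \cite{KL}, parts (3) and (4) of Theorem 1.3 say that no nonzero current has zero intersection with both $S$ and $S'$, and Theorem 1.4 gives the inequality for any such pair.

\emph{Principal} fully irreducibles were defined in \cite{AKP}. The only part of the definition that we need is that the attracting tree is free, trivalent, and of index $2r-3$.

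\subsection{Random walks}
Let $\mu$ be a probability measure on $\out$. It is \emph{nonelementary} if $\sm$ contains two fully irreducibles generating a subgroup that is not virtually cyclic. The random walk is $w_n=g_1\cdots g_n$, where the $g_i$ are independent with law $\mu$. Fix $y_0\in\cv$. We say that $\mu$ has \emph{finite first moment} if the Lipschitz distance from $y_0$ to $g_1y_0$ has finite expectation. This is automatic when the support is finite.

\begin{theorem}[{\cite[Theorem 7.21]{NPR}}; see also {\cite{Hor}} and {\cite[Proposition 4.4]{Hor2}}]\label{th:hit}
If $\mu$ is nonelementary with finite first moment, then $w_ny_0$ almost surely converges to a point $\xi\in\partial\cv$. The law $\nu$ of $\xi$ has no atoms, and it is the only probability measure on $\partial\cv$ that is stationary, meaning that $\nu=\sum_g\mu(g)\,g_*\nu$.
\end{theorem}

\section{Stars and limits of trees}\label{sec:stars}

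\begin{df}[Stars]
A tuple $(z_1,\dots,z_v)$ of $v\ge3$ points of an $\R$-tree is a \emph{star with center $c$} if the $z_i$ lie in distinct directions at $c$. Equivalently, $d(c,z_i)>0$ and $d(c,[z_i,z_l])=0$ for all $i\ne l$. The center is then the median of $z_1,z_2,z_3$. The segments $[c,z_i]$ are the \emph{legs}.
\end{df}

For a tuple $W=(x_1,\dots,x_v)$ in $F_r$ we write $Wp=(x_1p,\dots,x_vp)$.

\begin{proposition}\label{prop:limit}
Let $(T_n,p_n)\to(S,p)$, with $S$ free. Let $W_1,\dots,W_k$ be tuples in $F_r$ of sizes $v_1,\dots,v_k\ge 3$. Suppose that, for every $n$, each $W_jp_n$ is a star whose legs have length at least $1$, and that the centers $c_{1,n},\dots,c_{k,n}$ of these stars lie in distinct $F_r$-orbits. Then
\[
\max_j v_j\le\val(S)\qquad\text{and}\qquad\sum_j(v_j-2)\le\ind(S).
\]
\end{proposition}

\begin{proof}
Let $c_j\in S$ be the median of the first three points of $W_jp$. By \eqref{eq:segment} and \eqref{eq:median}, for all $x,y\in F_r$ we have
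\begin{equation}\label{eq:conv}
d(c_{j,n},xp_n)\to d(c_j,xp),\qquad d(c_{j,n},[xp_n,yp_n])\to d(c_j,[xp,yp]).
\end{equation}
So $W_jp$ is a star with center $c_j$, again with legs of length at least $1$. This gives the first inequality.

Replacing $W_j$ by $gW_j$ translates $c_{j,n}$ and $c_j$ by $g$ and preserves the hypotheses. We may therefore assume that any two of the $c_j$ in the same orbit are equal. Fix one of these points $c$, and let $J=\{j:c_j=c\}$. It suffices to show that
\begin{equation}\label{eq:local}
\sum_{j\in J}(v_j-2)\le\val_S(c)-2 .
\end{equation}

Group the entries $x$ of the tuples $W_j$, $j\in J$, according to the direction at $c$ that contains $xp$. Let $R$ contain one representative from each group, and write $\bar x$ for the representative of $x$. Then $|R|\le\val_S(c)$ and $d(c,[xp,\bar xp])>0$. By \eqref{eq:conv} we can fix $n$ so large that $[xp_n,\bar xp_n]$ misses $c_{j,n}$ for all $j\in J$ and all entries $x$ of $W_j$. For each $j\in J$, the corresponding $v_j$ points $\bar xp_n$ then lie in distinct directions at $c_{j,n}$.

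Let $K\subset T_n$ be the convex hull of $Rp_n$, a finite tree with at most $|R|$ leaves. We have shown that each $c_{j,n}$ with $j\in J$ is a point of $K$ whose valency in $K$ is at least $v_j$. These points are distinct by hypothesis. The sum of $\val_K-2$ over the branch-points of $K$ is the number of leaves minus $2$, and \eqref{eq:local} follows.
\end{proof}

\section{Marking branch-points by group elements}\label{sec:marking}

\begin{df}[Marked points]
A tuple $A=(a_1,\dots,a_v)$ of $v\ge3$ elements of $F_r$ \emph{marks} the point $c$ of an $F_r$-tree $T$ if the $a_i$ are hyperbolic in $T$ and their attracting ends lie in distinct directions at $c$. For tuples $A_1,\dots,A_k$, let
\[
E(A_1,\dots,A_k)\subset\cvb
\]
be the set of $[T]$ such that each $A_j$ marks a point of $T$ and these $k$ points lie in distinct $F_r$-orbits.
\end{df}

Fix any $p\in T$. If $a$ is hyperbolic, then $a^Np$ converges to the attracting end of $a$. So a tuple of hyperbolic elements marks $c$ if and only if $(a_1^Np,\dots,a_v^Np)$ is a star with center $c$ for all large $N$.

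We call $A$ \emph{centered} if the words $a_1^\infty,a_2^\infty,a_3^\infty$ begin with three different letters.

\begin{lemma}\label{lem:events}
\leavevmode
\begin{enumerate}
\item If $c\in T$ and $v$ is an integer with $3\le v\le\val_T(c)$, then some $v$-tuple marks $c$.
\item Each set $E=E(A_1,\dots,A_k)$ is Borel.
\item If $E$ is nonempty and $\psi\in\out$, then $\psi E=E(A_1',\dots,A_k')$ for some centered tuples $A_j'$ of the same sizes as the $A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every direction at $c$ meets the axis of some element $a$, and so contains a half of that axis. It therefore contains the attracting end of $a$ or of $a^{-1}$.

(2) It suffices to work in a neighborhood $U$ from Lemma~\ref{lem:base}. Let $Z_{j,N}$ be the tuple of points $a^Np_T$, where $a$ runs through $A_j$, and let $m_{j,N}$ be the median of its first three points. By \eqref{eq:segment} and \eqref{eq:median}, all distances between points of the forms $gp_T$ and $gm_{j,N}$ are continuous on $U$. Now $[T]\in E$ exactly when all entries of the $A_j$ have positive translation length and there is an $M$ such that
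\begin{itemize}
\item $Z_{j,N}$ is a star with center $m_{j,M}$ for all $j$ and all $N\ge M$, and
\item $d(m_{j,M},gm_{l,M})>0$ for all $j\ne l$ and all $g\in F_r$.
\end{itemize}
This is a countable combination of open and closed conditions.

(3) If $\Psi$ represents $\psi$, then $\psi E=E(\Psi(A_1),\dots,\Psi(A_k))$. Moreover, $A$ marks $c$ if and only if $g^{-1}Ag$ marks $g^{-1}c$, so we may conjugate each tuple separately without changing the set. Suppose $A$ marks a point in some tree. Then no two of its entries have a common positive power, so $a_1^\infty,a_2^\infty,a_3^\infty$ are distinct. If $g$ is the median of these three ends of the Cayley tree, then $g^{-1}Ag$ is centered.
\end{proof}

The entries of a centered tuple may be very long words. The next lemma lets us replace them by prefixes.

\begin{lemma}\label{lem:prefix}
Let $(T,p)$ be normalized, and suppose that the centered tuple $(a_1,\dots,a_v)$ marks $c\in T$. For each $i$, let $x_i$ be a prefix of $a_i^\infty$ with $d(p,x_ip)>2$. Then $(x_1p,\dots,x_vp)$ is a star with center $c$ whose legs have length at least $1$.
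\end{lemma}

\begin{proof}
Take $N$ so large that each $x_i$ is a prefix of the reduced word $a_i^N$, and the points $z_i=a_i^Np$ form a star with center $c$. The words $a_1^N,a_2^N,a_3^N$ begin with different letters, so Theorem~\ref{th:bbt} gives $d(p,[z_i,z_l])\le1$ for $i<l\le3$. By \eqref{eq:median}, $d(p,c)\le1$.

Theorem~\ref{th:bbt} also gives $d(x_ip,[p,z_i])\le1$ for every $i$. So by \eqref{eq:segment},
\[
d(p,[x_ip,z_i])=d(p,x_ip)-d(x_ip,[p,z_i])>1 .
\]
Thus $[x_ip,z_i]$ misses $c$, and $x_ip$ lies in the same direction at $c$ as $z_i$. Finally, $d(c,x_ip)\ge d(p,x_ip)-d(p,c)>1$.
\end{proof}

To use this lemma we need prefixes that move the basepoint far enough. Say that $X\in\partial F_r$ is \emph{bounded} in $S$ if $d(p,xp)$ stays bounded as $x$ runs through the prefixes of $X$. This depends neither on $p\in S$ nor on the scale of $S$.

\begin{lemma}\label{lem:escape}
Let $T_+$ be the attracting tree of an atoroidal fully irreducible element. Each $X\in\partial F_r$ is bounded in at most one point of the orbit $\out\cdot[T_+]$.
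\end{lemma}

\begin{proof}
Suppose $X$ is bounded in two distinct points $[S],[S']$ of the orbit. Every reduced word can be made cyclically reduced by appending at most one letter. Doing this to the prefixes of $X$ gives arbitrarily long cyclically reduced words whose translation lengths in $S$ and in $S'$ are bounded. This contradicts Theorem~\ref{th:kl}.
\end{proof}

\section{Branching events of positive measure}\label{sec:random}

\begin{conv}\label{conv}
In this section $\mu$ is a nonelementary probability measure on $\out$ with finite first moment, and $\nu$ is its hitting measure, regarded as a measure on $\cvb$. We fix a fully irreducible $\varphi$ with $\varphi^{-1}\in\sm$ and assume that its attracting tree $T_+$ is free.
\end{conv}

\begin{lemma}\label{lem:sat}
If $E$ is a Borel set with $\nu(E)>0$, then there are $\psi_n\in\out$ with $\nu(\psi_nE)\to1$.
\end{lemma}

\begin{proof}
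The point $w_n^{-1}\xi=\lim_m g_{n+1}\cdots g_my_0$ has law $\nu$ and is independent of $g_1,\dots,g_n$. Hence $\nu(w_n^{-1}E)=\mathbb P(\xi\in E\mid g_1,\dots,g_n)$. By L\'evy's zero--one law, this tends to $1$ for almost every sample path with $\xi\in E$. Take $\psi_n=w_n^{-1}$ along one such path.
\end{proof}

\begin{lemma}\label{lem:support}
The support of $\nu$ contains infinitely many points of $\out\cdot[T_+]$.
\end{lemma}

\begin{proof}
By stationarity, $\sm$ maps the closed set $\supp(\nu)$ into itself. This set contains a point other than $[T_-]$, because $\nu$ has no atoms. By Theorem~\ref{th:ns} it contains $[T_+]$, and hence the set $O=\sm\cdot[T_+]$. If $O$ were finite, then each element of $\supp(\mu)$ would permute it. The uniform measure on $O$ would then be a stationary measure with atoms, contrary to Theorem~\ref{th:hit}.
\end{proof}

\begin{proposition}\label{prop:key}
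Let $A_1,\dots,A_k$ be tuples of sizes $v_1,\dots,v_k\geq 3$ such that $E(A_1,\dots,A_k)$ has positive $\nu$-measure. Then
\[
\max_j v_j\le\val(T_+)\qquad\text{and}\qquad\sum_j(v_j-2)\le\ind(T_+).
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:sat} and~\ref{lem:events}(3), there are centered tuples
\[
A_j(n)=\bigl(a_{j1}(n),\dots,a_{jv_j}(n)\bigr)
\]
such that the sets $E_n=E(A_1(n),\dots,A_k(n))$ satisfy $\nu(E_n)\to1$. Since $\partial F_r$ is compact, we may pass to a subsequence along which each $a_{ji}(n)^\infty$ converges to an infinite word $X_{ji}$.

Only now do we choose the limiting tree. There are finitely many words $X_{ji}$. So by Lemmas~\ref{lem:escape} and~\ref{lem:support}, there is a point
\[
[S]\in\supp(\nu)\cap\out\cdot[T_+]
\]
in which none of them is bounded. Every neighborhood of $[S]$ has positive measure, and therefore meets $E_n$ for all large $n$. After passing to a further subsequence, we find $[T_n]\in E_n$ converging to $[S]$. By Lemma~\ref{lem:base} there are normalized representatives with $(T_n,p_n)\to(S,p)$.

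Choose a prefix $x_{ji}$ of each $X_{ji}$ with $d(p,x_{ji}p)>2$, and put $W_j=(x_{j1},\dots,x_{jv_j})$. For all large $n$, the word $x_{ji}$ is a prefix of $a_{ji}(n)^\infty$, and $d(p_n,x_{ji}p_n)>2$. By Lemma~\ref{lem:prefix}, $W_jp_n$ is then a star whose legs have length at least $1$ and whose center is the point marked by $A_j(n)$. These $k$ centers lie in distinct orbits, because $[T_n]\in E_n$. Proposition~\ref{prop:limit} now gives the result, since $S$ is free with $\val(S)=\val(T_+)$ and $\ind(S)=\ind(T_+)$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{theorem}\label{th:general}
Let $r\ge3$, and let $\mu$ be a nonelementary probability measure on $\out$ with finite first moment and hitting measure $\nu$. Suppose that $\varphi^{-1}\in\sm$ for a fully irreducible $\varphi$ whose attracting tree $T_+$ is free. Then for $\nu$-almost every $[T]$, the tree $T$ is free and
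\[
\val(T)\le\val(T_+),\qquad\ind(T)\le\ind(T_+).
\]
\end{theorem}

\begin{proof}
There are countably many sets $E(A_1,\dots,A_k)$, so almost every $[T]$ avoids all those of measure zero. Fix such a tree $T$.

Let $c_1,\dots,c_k$ be branch-points of $T$ in distinct orbits, and let $v_j$ be integers with $3\le v_j\le\val_T(c_j)$. By Lemma~\ref{lem:events}(1), each $c_j$ is marked by a $v_j$-tuple $A_j$. The set $E(A_1,\dots,A_k)$ contains $[T]$, so it has positive measure, and Proposition~\ref{prop:key} applies.

The $c_j$ and $v_j$ were arbitrary, so the first inequality of that proposition gives $\val(T)\le\val(T_+)$. This bound is finite by Theorem~\ref{th:gl}, so $T$ is free by Lemma~\ref{lem:free}. Taking $v_j=\val_T(c_j)$ in the second inequality gives $\ind(T)\le\ind(T_+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\varphi$ is principal, $T_+$ is free with $\val(T_+)=3$ and $\ind(T_+)=2r-3$. By Theorem~\ref{th:general}, almost every $T$ is free and trivalent, with $\ind(T)\le2r-3$. By Theorem~\ref{th:gl}, it is nongeometric.
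\end{proof}

\begin{corollary}\label{cor:one}
Let $r\ge3$, and let $\mu$ be a nonelementary probability measure on $\out$ with finite first moment. If $\sm$ contains a finite index subgroup of $\out$, then $\nu$-almost every tree is free and nongeometric, and has exactly one orbit of branch-points, of valency $3$.
\end{corollary}

\begin{proof}
Coulbois and Lustig construct a fully irreducible $\varphi\in\out$ whose attracting tree is free and has a single orbit of branch-points, of valency $3$. This is \cite[Theorem 1.1]{CL} for the index list $[\frac12]$, translated to trees as in Remark 1.2 there and the paragraph following it. Some $\varphi^{-m}$ with $m\ge1$ lies in $\sm$, and $\varphi^m$ has the same attracting tree as $\varphi$. By Theorem~\ref{th:general}, almost every $T$ is free with $\ind(T)\le1$. As $T$ is not a line, it has a branch-point. Hence $\ind(T)=1<2r-2$, which gives the claim.
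\end{proof}

\end{document}
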